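# Uniform accuracy of IMEX-BDF schemes for nonlinear relaxation systems and the BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the implicit-explicit backward differentiation formulas (IMEX-BDF) of orders $q=1,\dots,6$ converge at full order, uniformly in the relaxation time, for smooth solutions of two classes of nonlinear multidimensional problems: quasilinear hyperbolic relaxation systems and the BGK equation. For BGK this settles a conjecture of Hu and Shu. The constants are also independent of the velocity mesh and cutoff, and the solution need not be close to a global Maxwellian. For $q=3,4$ the time step obeys the hyperbolic CFL condition. The CFL exponent is optimal for every $q$.

## 1. Introduction

IMEX schemes for
$$\partial_tU+\mathcal A(U)=\varepsilon^{-1}Q(U),\qquad 0<\varepsilon\le1,$$
treat the transport $\mathcal A$ explicitly and the source $Q$ implicitly. The central question is whether a scheme of order $q$ with time step $\tau$ has error $O(\tau^q)$ with a constant independent of $\varepsilon$.

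**Previous results.**

- Hu and Shu [1] proved this for IMEX-BDF with $q\le4$ and a linear $2\times2$ system in one dimension, including a variable-coefficient version.
- Ma, Huang and Yong [2] treated one-dimensional constant-coefficient linear systems satisfying Yong's structural stability condition [3] and an additional symmetry assumption. Both papers use $N$ Fourier modes and require $\tau\lesssim N^{-2}$.
- The results for Runge–Kutta schemes [4, 5] and for a two-derivative scheme [6] are also linear.
- Filbet and Rambaud [7] proved uniform convergence of a low-order scheme for a semilinear relaxation model.

Hu and Shu [1, §1] conjectured the uniform bound for smooth solutions of nonlinear kinetic equations. They tested it on the BGK equation and described a proof as "currently out of reach". To my knowledge, no high-order uniform bound was known for that equation or for general nonlinear relaxation systems.

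**New results.** Theorem A gives the uniform bound for quasilinear systems, and Theorem B gives it for the nonlinear BGK equation. Proposition C shows that their regularity hypothesis holds for well-prepared data, and for general data after the initial layer. Proposition D shows that the CFL exponents and the angle in our spectral condition cannot be improved. We do not treat shocks, boundaries, unresolved initial layers or the Boltzmann collision operator.

**Method.** The proof has three ingredients.

1. We replace the special multipliers of [1, 2] by testing with the extrapolated solution. The defect in the resulting energy identity is controlled by discrete maximal regularity, a tool from stiff and parabolic problems [8, 9].
2. We subtract the quadratic part of the equilibrium map from the error $e$. This removes the terms of size $|e|^2/\varepsilon$.
3. For BGK we use the weight $1/(M+\varepsilon\chi)$, where $M$ is the local Maxwellian and $\chi$ decays polynomially. This avoids the large-velocity growth associated with the weight $1/M$, familiar from Caflisch's work [10].

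## 2. Statements

### 2.1 The scheme

Let $t_n=n\tau$ and $\mu=\tau/\varepsilon$. Let $\zeta$ be the backward shift, $(\zeta z)^n=z^{n-1}$, and put
$$\nabla=1-\zeta,\qquad \delta=\sum_{j=1}^q\frac{\nabla^j}{j},\qquad \Gamma=1-\nabla^q .$$
We also regard these operators as polynomials in $\zeta$. The IMEX-BDF scheme is
$$\delta U^n+\tau\,\Gamma\mathcal A_h(U)^n=\mu\,Q(U^n),\qquad q\le n\le T/\tau. \tag{2.1}$$
The transport is explicit because $\Gamma(0)=0$.

We use two classical facts, valid for $q\le6$ [11]. First, $\psi(\zeta)=\delta(\zeta)/(1-\zeta)$ has no zero in $|\zeta|\le1$. Second, the stability angle $\theta_q=\inf_{|\zeta|<1}|\arg(-\delta(\zeta))|$ is positive. The table lists $\theta_q$ and defines the CFL exponent $\kappa_q$.

| $q$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\theta_q$ (rounded) | 90° | 90° | 86.03° | 73.35° | 51.84° | 17.84° |
| $\kappa_q$ | 2 | 4/3 | 1 | 1 | 6/5 | 8/7 |

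On a uniform grid of width $h$ on $\mathbb T^d$, let $\|g\|^2=h^d\sum_x|g(x)|^2$ and
$$D_jg(x)=\frac1h\sum_{l\in\mathbb Z}d_l\,g(x+lh\mathbf e_j),\qquad S_jg(x)=\frac1h\sum_{l\in\mathbb Z}d'_l\,g(x+lh\mathbf e_j).$$
The real sequence $d_l$ is odd. The real sequence $d'_l$ is even and has nonnegative Fourier symbol. Thus $D_j$ is skew-symmetric and $S_j\ge0$ is an optional numerical dissipation. We assume accuracy of order $m\ge1$:
$$\sum_l(|d_l|+|d'_l|)|l|^{m+1}<\infty,\qquad \sum_ld_ll^i=\mathbf 1_{i=1},\qquad \sum_ld'_ll^i=0\qquad(0\le i\le m).$$
This covers central differences, linear upwind differences and smoothly filtered Fourier collocation.

Set $\ell=\max(q,m)+1$. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $q$, $T$, the stencils, the model and the bounds in the hypotheses. They never depend on $\varepsilon$ or on the mesh parameters.

### 2.2 Quasilinear systems

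Let $\mathcal A(U)=\sum_jA_j(U)\partial_jU$, with $A_j$ and $Q$ smooth on an open subset $\mathcal O$ of a Euclidean space. Take
$$\mathcal A_h(U)=\sum_j\big(A_j(U)D_jU+S_jU\big).$$
If $A_j=F_j'$, one may replace $A_j(U)D_jU$ by $D_jF_j(U)$. We assume the following.

- **(S1)** There are a surjective linear map $\mathcal C$ with $\mathcal CQ=0$ and a smooth map $\mathcal M:\mathcal C\mathcal O\to\mathcal O$ with $\mathcal C\mathcal M(u)=u$ and $Q(\mathcal M(u))=0$.
- **(S2)** There is a smooth symmetric positive definite $A_0(U)$ such that every $A_0A_j$ is symmetric.
- **(S3)** At $U=\mathcal M(u)$, we have $(A_0Q'y,y)<0$ for all $y\notin\operatorname{ran}\mathcal M'(u)$.
- **(S4)** Every eigenvalue $b$ of $B(u)=-Q'(\mathcal M(u))|_{\ker\mathcal C}$ satisfies $|\arg b|<\theta_q$.

Conditions (S1)–(S3) are Yong's structural stability condition for systems with conserved quantities $u=\mathcal CU$. They imply (S4) when $q\le2$. They also imply it for all $q\le6$ when $A_0Q'$ is symmetric at equilibrium, which is the additional assumption in [2].

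We consider exact solutions satisfying:

- **(Reg)** $U$ takes values in a fixed compact subset of $\mathcal O$, $\|U\|_{C^\ell([0,T]\times\mathbb T^d)}\le C_0$, and $|U-\mathcal M(\mathcal CU)|\le C_0\varepsilon$.

**Theorem A.** *Let $1\le q\le6$ and assume (S1)–(S4) and (Reg). Put*
$$E=\tau^q+h^m+\max_{j<q}\|U^j-U(t_j)\|.$$
*There are $c,C>0$ such that, if*
$$h\le c,\qquad \tau\le c\,h^{\kappa_q},\qquad E\le c\,h^{1+d/2},$$
*then each step of (2.1) has a unique solution in a fixed neighbourhood of $U(t_n)$, and*
$$\max_{t_n\le T}\|U^n-U(t_n)\|\le CE .$$

### 2.3 The BGK equation

Let $\varphi=(1,v,|v|^2)$ and consider
$$\partial_tf+v\cdot\partial_xf=\varepsilon^{-1}(M-f),\qquad (x,v)\in\mathbb T^d\times\mathbb R^d,$$
where $M=e^{\alpha(t,x)\cdot\varphi}$ is determined by $\int\varphi\,(M-f)\,dv=0$.

The velocity grid is $\mathcal V=\{v\in\Delta v\,\mathbb Z^d:|v|\le V\}$. Write $\langle F\rangle=\Delta v^d\sum_{\mathcal V}F$ and $\mathcal CF=\langle\varphi F\rangle$. Let $\mathcal M(u)$ be Mieussens' discrete Maxwellian [12]: the exponential of a linear combination of the components of $\varphi$ that satisfies $\mathcal C\mathcal M(u)=u$. We use (2.1) with
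$$\mathcal A_hF=\sum_j\big(v_jD_jF+|v_j|S_jF\big),\qquad Q(F)=\mathcal M(\mathcal CF)-F.$$

Fix $k>2+d/2$ and put $\chi=(1+|v|)^{-2k}$. The regularity hypothesis now reads:

- **(Reg)** $\|\alpha\|_{C^\ell}\le C_0$, the coefficient of $|v|^2$ in $\alpha\cdot\varphi$ is at most $-1/C_0$, and $g=(f-M)/\varepsilon$ satisfies $|\partial_{t,x}^\beta g|\le C_0(1+|v|)^{-k-d-1}$ for $|\beta|\le\ell$.

Since $\int\varphi g\,dv=0$, the number
$$\eta=\max_{|\beta|\le1}\sup_{t,x}|\mathcal C\,\partial^\beta_{t,x}g|$$
is a velocity quadrature error. Define
$$\|F\|_t^2=h^d\sum_x\Big\langle\frac{F^2}{M(t,x,\cdot)+\varepsilon\chi}\Big\rangle .$$
Up to a uniform constant, this norm dominates the discrete $L^2$ norms of $(1+|v|)^kF$ and of $\mathcal CF$.

**Theorem B.** *Let $1\le q\le6$ and assume (Reg). Put*
$$E=\tau^q+h^m+\eta+\max_{j<q}\|f^j-f(t_j)\|_{t_j}.$$
*There are $c,C>0$, independent of $\varepsilon,\tau,h,\Delta v,V$, such that, if*
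$$h,\ \Delta v,\ V^{-1}\le c,\qquad \tau\le c\,(h/V)^{\kappa_q},\qquad E\le c\,h^{1+d/2}/V,$$
*then the scheme is well defined and*
$$\max_{t_n\le T}\|f^n-f(t_n)\|_{t_n}\le CE .$$

### 2.4 The hypotheses

**Proposition C (regularity).** *Let $U_{\rm in}$ be smooth and independent of $\varepsilon$.*

- *For systems, assume (S1)–(S3). Assume also that for each $x$ the solution of $Y'=Q(Y)$, $Y(0)=U_{\rm in}(x)$, stays in $\mathcal O$ and tends to $\mathcal M(\mathcal CU_{\rm in}(x))$.*
- *For BGK, assume that $U_{\rm in}\in C^\infty(\mathbb T^d;\mathcal S(\mathbb R^d))$ has positive density and temperature.*

*Suppose that the limit system, started from the conserved quantities of $U_{\rm in}$, has a smooth solution $u_0$ on $[0,T]$. For BGK this means a solution of the compressible Euler equations with positive density and temperature.*

*Then for small $\varepsilon$ the solution exists on $[0,T]$, and (Reg) holds uniformly on $[C\varepsilon|\log\varepsilon|,T]$. If the initial data are instead given by a Hilbert expansion of sufficiently high order about $u_0$, then (Reg) holds on $[0,T]$. For BGK one also obtains $\eta\lesssim\Delta v^s+V^{-s}$ for any prescribed $s$.*

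For $\varepsilon$ bounded away from zero, (Reg) asks only for ordinary smoothness and decay.

**Proposition D (sharpness).**

1. *Suppose $B(u)$ has an eigenvalue with $|\arg b|>\theta_q$. Then for some fixed $\mu$, the scheme linearized at the constant state $\mathcal M(u)$ has solutions growing like $e^{cn}$, however small $\tau$ is. For each $q\ge3$ this occurs for a system satisfying (S1)–(S3).*
2. *Suppose $S_j=0$ and $\tau,h\to0$ with $\tau h^{-\kappa_q}\to\infty$. Then the scheme is unstable already for $u_t+u_x=0$.*

The smallness condition on $E$ is mild. Suppose $d\le3$, $q\ge2$, $m\ge3$, and the starting errors are $O(\tau^q+h^m)$. Since $q\kappa_q\ge8/3>1+d/2$, the condition in Theorem A follows from the CFL condition for small $h$. The same holds in Theorem B for the solutions of Proposition C, for example with $\Delta v=V^{-1}=h^{1/4}$. By the case $q=1$ of the theorems, such starting values can be computed with the first-order scheme and steps of size about $\tau^q$.

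## 3. Linear stability

Let $\mathcal H$ be a finite-dimensional real Hilbert space and let $\Lambda\ge1$. Consider operators $P,K,L$ that are $C^1$ in $t\in[0,T]$ and satisfy the following conditions.

- **(H1)** $P$ is an orthogonal projection and $\|P'\|\le C_0$. We write $P^\perp=I-P$.
- **(H2)** $(Kz,z)\ge0$ and $\|K\|+\|K'\|\le C_0\Lambda$.
- **(H3)** $L=P^\perp LP^\perp$, $\|L\|+\|L'\|\le C_0$, and $(Lz,z)\ge\|P^\perp z\|^2/C_0$. On the complexification of $\operatorname{ran}P^\perp$,
$$\|(\delta(\zeta)+\mu L)^{-1}\|\le \frac{C_0}{|\delta(\zeta)|+\mu}\qquad(|\zeta|\le1,\ \mu>0).$$

A subscript $n$ on an operator denotes evaluation at $t_n$. For a vector at time level $n$, put
$$\|a\|_*=\|P_na\|+\varepsilon^{1/2}\|a\|.$$

**Theorem 3.1.** *There is $c>0$ such that, if $\tau\Lambda^{\kappa_q}\le c$ and $N\tau\le T$, every solution of*
$$\delta z^n+\tau K_n\Gamma z^n+\mu L_nz^n=\tau a^n+G^n,\qquad q\le n\le N, \tag{3.1}$$
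*satisfies*
$$\max_{n\le N}\|z^n\|^2+\mu\sum_{n=q}^N\|P_n^\perp z^n\|^2\lesssim\max_{j<q}\|z^j\|^2+\tau\sum_{n=q}^N\|a^n\|_*^2+\Big(\sum_{n=q}^N\|G^n\|\Big)^2 .$$
*The constants depend only on $q$, $T$ and $C_0$.*

This theorem also applies to the Fourier–Galerkin scheme of [2], with $\Lambda$ the largest wave number. There it relaxes the CFL condition for $q\ge2$ and removes the factor $\tau/\varepsilon$ from the starting values.

For sequences vanishing for $n\le0$, write
$$[z]=\Big(\sum_{n\le N}\|z^n\|^2\Big)^{1/2},\qquad Y_j=[\nabla^jz],\qquad Z=\max_{n\le N}\|z^n\|.$$
Define $p$ and $c_q$ by the following table.

| $q$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $p$ | 1 | 2 | 2 | 3 | 3 | 4 |
| $c_q$ | −1/2 | −3/4 | 3/4 | 5/3 | −5/6 | −21/8 |

Note that $p\le q$, and that $\kappa_q=2p/(2p-1)$ whenever $c_q<0$.

**Lemma 3.2.** *If $z^n=0$ for $n\le0$, then for every $\sigma>0$,*
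$$\sum_{n\le N}(\delta z^n,\Gamma z^n)\ge\tfrac12\|z^N\|^2+c_qY_p^2-\sigma Z^2-C_\sigma Y_{p+1}^2 .$$

*Proof.* For $|\zeta|=1$, put $s=1-\zeta$ and $\varrho=|s|^2=s+\bar s\in[0,4]$. The quantities $\pi_j=s^j+\bar s^j$ satisfy
$$\pi_0=2,\qquad\pi_1=\varrho,\qquad\pi_j=\varrho(\pi_{j-1}-\pi_{j-2}).$$
Hence
$$\operatorname{Re}(\delta\bar\Gamma)=\sum_{j=1}^q\frac{\pi_j-\varrho^j\pi_{q-j}}{2j}$$
is a polynomial in $\varrho$. The recursion shows that its lowest term is $c_q\varrho^p$. Therefore $\operatorname{Re}(\delta\bar\Gamma)\ge c_q\varrho^p-C\varrho^{p+1}$.

Extend $z$ by $z^n=z^N$ for $n>N$, so that $y=\nabla z$ has finite support. Summing over $\mathbb Z$, we have
$$\sum(\nabla z^n,z^n)=\tfrac12\|z^N\|^2+\tfrac12\sum\|y^n\|^2,\qquad \sum(\nabla^jz^n,z^n)=-\sum(\nabla^{j-2}y^n,y^{n+1})\quad(j\ge2).$$
Also $(\delta z,\nabla^qz)=(\psi y,\nabla^{q-1}y)$. With $\hat y=\sum y^n\zeta^n$, Parseval's identity gives
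$$\sum_{n\in\mathbb Z}(\delta z^n,\Gamma z^n)=\tfrac12\|z^N\|^2+\frac1{2\pi}\int_{|\zeta|=1}\frac{\operatorname{Re}(\delta\bar\Gamma)}{\varrho}\,\|\hat y\|^2\,|d\zeta| .$$
The last term is at least $c_q\sum_{\mathbb Z}\|\nabla^pz^n\|^2-C\sum_{\mathbb Z}\|\nabla^{p+1}z^n\|^2$.

Let $Z_j=\max_{n\le N}\|\nabla^jz^n\|$. Each of these sums has at most $q$ nonzero terms with $n>N$, and each such term is $O(ZZ_1)$.

It remains to bound $Z_1$. Comparing $l\nabla z^n$ with $z^n-z^{n-l}$ gives $Z_1\le2Z/l+lZ_2$ for every integer $l\ge1$. The same argument applies to higher differences, so $Z_j\le\sigma Z_{j-1}+C_\sigma Z_{j+1}$ for every $\sigma>0$. By induction,
$$Z_1\le\sigma Z+C_\sigma Z_{p+1}\le\sigma Z+C_\sigma Y_{p+1}.$$
Young's inequality completes the proof. ∎

**Lemma 3.3.** *Let $P$ and $L$ be constant, let $N\tau\le1$, and let $\tau\Lambda^{\kappa_q}\le c$ with $c$ small. Suppose that $z,a,G$ vanish for $n\le0$ and satisfy the equation in (3.1) for $1\le n\le N$. Put $w=P^\perp z$ and*
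$$\Theta=\Big(\tau\sum_{n\le N}\|a^n\|_*^2\Big)^{1/2}+\sum_{n\le N}\|G^n\|.$$
*Then $Z^2+\mu[w]^2\lesssim\Theta^2$.*

*Proof.* Put $\lambda=\tau\Lambda$ and $\Theta'=\Theta+\tau^{1/2}Z$. Note that $\tau\le\lambda\le c$.

*Step 1: maximal regularity.* Let $\mathcal G=(\delta+\mu L)^{-1}$ be the causal solution operator. On $\operatorname{ran}P$, the symbol of $\nabla\mathcal G$ is $1/\psi$, which is bounded in the unit disc. On $\operatorname{ran}P^\perp$, we use (H3) and $|1-\zeta|\lesssim\min(1,|\delta|)$. Parseval's identity and causality give, for every $F$ vanishing for $n\le0$,
$$[\nabla\mathcal GF]+\mu[P^\perp\mathcal GF]\lesssim[F],\qquad[\nabla P^\perp\mathcal GF]\lesssim(1+\mu)^{-1}[F]. \tag{3.2}$$

Split $z=z'+z''$, where $z'=-\mathcal G(\tau K\Gamma z)$ and $z''=\mathcal G(\tau a+G)$. Split $w=w'+w''$ accordingly. Since $\mathcal G$ commutes with $P$,
$$[\nabla Pz'']\lesssim\tau[Pa]+[G]\lesssim\Theta .$$
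Since $\tau\mu^{-1/2}=(\tau\varepsilon)^{1/2}$,
$$(1+\mu)^{1/2}[\nabla w'']\lesssim(\tau\varepsilon)^{1/2}[a]+[G]\lesssim\Theta. \tag{3.3}$$
By (H2), $\|K_n-K_{n-i}\|\lesssim\lambda$ for $i\le q$. Also $[z]\le\tau^{-1/2}Z$. Hence, for $0\le j\le q$,
$$[\nabla^j(\tau K\Gamma z)]\lesssim\lambda Y_j+\tau\lambda[z]\lesssim\lambda Y_j+\Theta'.$$
Applying (3.2) to $\nabla^jz'$ and adding the bounds on $z''$, we obtain
$$Y_{j+1}\lesssim\lambda Y_j+\Theta'\quad(0\le j\le q),\qquad\mu[\nabla^qw']\lesssim\lambda Y_q+\Theta'. \tag{3.4}$$
In particular $Y_q\lesssim Y_p+\Theta'$. Multiply the last bound in (3.4) by $[\nabla^qw']\lesssim Y_q+\Theta$, and use (3.3) for $w''$. This gives
$$\mu[\nabla^qw]^2\lesssim\lambda Y_p^2+\Theta'Y_p+\Theta'^2. \tag{3.5}$$

*Step 2: energy.* Take the inner product of (3.1) with $\Gamma z^n$ and sum over $n\le N$. The transport term is nonnegative by (H2). The stiff term satisfies, for some $c_1>0$,
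$$\mu\sum(Lw^n,w^n-\nabla^qw^n)\ge2c_1\mu[w]^2-C\mu[\nabla^qw]^2 .$$
The right-hand side is at most
$$C\Big(\tau[Pa][z]+\tau[a][w]+Z\sum\|G^n\|\Big)\lesssim\Theta\big(Z+\mu^{1/2}[w]\big).$$
Combine these bounds with Lemma 3.2, with (3.4) for $j=p$, and with (3.5). Young's inequality yields
$$\tfrac12\|z^N\|^2+c_qY_p^2+c_1\mu[w]^2\le\tfrac1{16}(Z^2+Y_p^2)+C(\lambda Y_p^2+\Theta'^2). \tag{3.6}$$

If $q=3$ or $4$, then $c_q\ge3/4$, and the terms in $Y_p^2$ on the right are absorbed for small $\lambda$. For the other values of $q$, iterating (3.4) gives
$$Y_p^2\lesssim\lambda^{2p}\tau^{-1}Z^2+\Theta'^2=(\tau\Lambda^{\kappa_q})^{2p-1}Z^2+\Theta'^2.$$
In both cases, for small $c$,
$$\tfrac12\|z^N\|^2+c_1\mu[w]^2\le\tfrac14Z^2+C\Theta^2 .$$
The same inequality holds at every earlier final index, and $Z$ and $\Theta$ are nondecreasing in $N$. Taking the maximum proves the lemma. ∎

*Proof of Theorem 3.1.* We first make $P$ constant by Kato's transformation [13]. Solve
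$$W'=(P'P-PP')W,\qquad W(0)=I.$$
Then $W$ is orthogonal, $\|W'\|\lesssim1$, and $P(t)W(t)=W(t)P(0)$. The sequence $W_n^*z^n$ solves (3.1) with projection $P(0)$, operators $W^*KW$ and $W^*LW$, and rotated forcing. The only other change is an additional term in $a^n$ of norm $O(\max_{0\le i\le q}\|z^{n-i}\|)$. Here we used $W_n-W_{n-i}=O(\tau)$ and $\tau\Lambda\le1$. Hypotheses (H2) and (H3) are preserved.

Next consider a block $n_0<n\le n_1$ of duration at most $T_0\le1$. Replace the values before the block by zero. The stiff term involves only the current time level, so this adds to $G$ at most $q$ terms, each bounded by a constant times the maximum norm of the preceding $q$ values.

Now replace $L_n$ by $L_{n_0}$. This adds $\varepsilon^{-1}(L_{n_0}-L_n)w^n$ to $a^n$. That vector lies in $\operatorname{ran}P^\perp$, so its $*$-norm is $O(T_0\varepsilon^{-1/2}\|w^n\|)$.

Apart from multiples of the preceding $q$ values, these changes increase $\Theta$ by at most
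$$CT_0^{1/2}Z+CT_0\,\mu^{1/2}[w].$$
For a small fixed $T_0$, these terms are absorbed in the estimate of Lemma 3.3. Iterating over $O(1+T/T_0)$ blocks proves the theorem. ∎

## 4. The common structure of the two problems

We use two norms on the values at a grid point.

- **Systems.** Both $|\cdot|_H$ and $|\cdot|_X$ are Euclidean. Put $\Lambda=1/h$, $\eta=0$, $U_*=U$ and $R=A_0(U_*)^{-1/2}$.
- **BGK.** Put $|F|_H^2=\langle F^2\rangle$, $|F|_X^2=\langle F^2/\chi\rangle$ and $\Lambda=V/h$. Let $R$ be multiplication by $(M+\varepsilon\chi)^{1/2}$. The comparison function $U_*$ is defined in §4.1.

The corresponding grid norms are $\|\cdot\|$ and $\|\cdot\|_X$. We write $\|e\|_\infty=\max_x|e(x)|_X$, so that $\|e\|_\infty\le h^{-d/2}\|e\|_X$. The map $\mathcal C$ is uniformly bounded on $X$; for BGK this uses $k>2+d/2$.

### 4.1 Equilibria and consistency

For BGK, the map $\alpha\mapsto\mathcal Ce^{\alpha\cdot\varphi}$ is the gradient of $\langle e^{\alpha\cdot\varphi}\rangle$. Its Jacobian is $\langle\varphi\varphi^Te^{\alpha\cdot\varphi}\rangle$. For small $\Delta v$ and $1/V$, convergence of Riemann sums makes this matrix uniformly positive definite near the parameters allowed by (Reg). The map is injective by strict convexity.

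By the inverse function theorem, $\mathcal M$ is therefore defined on a ball of fixed radius about $u_*=\mathcal CM$, and $\mathcal M(u_*)=M$. Its derivatives are polynomials in $v$ times $e^{\tilde\alpha\cdot\varphi}$, with bounded coefficients and $\tilde\alpha$ close to $\alpha$. Since $R^{-1}\le M^{-1/2}$,
$$|R(t,x)^{-1}\mathcal M^{(i)}(u)|_H\lesssim1\qquad\text{for }i\le3,\quad|u-u_*(t,x)|\le c. \tag{4.1}$$
For systems, put $u_*=\mathcal CU$; then (4.1) is immediate. In both cases
$$\Pi=\mathcal M'(u_*)\,\mathcal C$$
is a projection with kernel $\ker\mathcal C$.

For BGK, define on the velocity grid
$$U_*=f-\varepsilon\Pi g=M+\varepsilon(I-\Pi)g.$$
Then $\mathcal CU_*=u_*$ and $Q(U_*)=-\varepsilon(I-\Pi)g$. Since $(\partial_t+v\cdot\partial_x)f=-g$,
$$(\partial_t+v\cdot\partial_x)U_*-\varepsilon^{-1}Q(U_*)=-\Pi g-\varepsilon(\partial_t+v\cdot\partial_x)\Pi g .$$
The right-hand side is $O(\eta)$ in $X$. Moreover $\|R^{-1}(U_*-f)\|\lesssim\eta$, so it suffices to compare the numerical solution with $U_*$.

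In both cases Taylor's formula and (Reg) give
$$\delta U_*^n+\tau\Gamma\mathcal A_h(U_*)^n-\mu Q(U_*^n)=\tau r^n,\qquad\|r^n\|_X\lesssim\tau^q+h^m+\eta. \tag{4.2}$$

### 4.2 The projection

Let $\mathcal C^*$ be the adjoint of $\mathcal C$ for the inner product of $H$. We claim that
$$\Pi=G_0\mathcal C^*(\mathcal CG_0\mathcal C^*)^{-1}\mathcal C, \tag{4.3}$$
where $G_0=M$ for BGK and $G_0=A_0(\mathcal M(u_*))^{-1}$ for systems.

For BGK this follows by differentiating $\mathcal M$. For systems we argue as in [3]. Apply (S3) to $y=W+sy_0$, where $W\in\ker\mathcal C$, $y_0\in\operatorname{ran}\mathcal M'$ and $s\in\mathbb R$. Since $Q'y_0=0$ and $s$ is arbitrary, $(A_0Q'W,y_0)=0$. By (S3), $Q'$ maps $\ker\mathcal C$ bijectively onto itself. Thus $\ker\mathcal C$ and $\operatorname{ran}\mathcal M'$ are $A_0$-orthogonal, which is (4.3).

Define the orthogonal projection
$$P=R\,\mathcal C^*(\mathcal CR^2\mathcal C^*)^{-1}\mathcal CR .$$
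Then $R$ maps $\operatorname{ran}P^\perp$ onto $\ker\mathcal C$.

The operator $RPR^{-1}$ is given by (4.3) with $G_0$ replaced by $R^2$. The difference $(R^2-G_0)\mathcal C^*$ is $O(\varepsilon)$ as a map into $X$. For systems this follows from (Reg), and for BGK from $|\chi\varphi|_X\lesssim1$. Hence
$$\|\Pi-RPR^{-1}\|_{X\to X}\lesssim\varepsilon. \tag{4.4}$$

We also have (H1) and
$$\|R\|_{H\to X}+\|\partial_tR\|_{H\to X}\lesssim1,\qquad\|R^{-1}a\|_*\lesssim\|a\|_X. \tag{4.5}$$
For systems these are immediate. For BGK we use $M\lesssim\chi$ and
$$(1+|v|)\,|\partial_{t,x}R|\lesssim(1+|v|)^3M^{1/2}\lesssim\chi^{1/2}. \tag{4.6}$$
These inequalities give the first bound in (4.5). They also bound $R\,\mathcal C^*$ and its time derivative as maps into $H$, which gives (H1) and $|PR^{-1}a|_H\lesssim|\mathcal Ca|\lesssim|a|_X$. Finally, $R^2\ge\varepsilon\chi$ gives $\varepsilon^{1/2}|R^{-1}a|_H\le|a|_X$.

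The second bound in (4.5) is the reason for our choice of weight. Although $R^{-1}$ is not uniformly bounded for BGK, it turns every bounded error in $X$ into an admissible forcing for Theorem 3.1.

### 4.3 Transport

There are linear operators $\mathcal A'$ and $K$, with $K$ satisfying (H2), such that for $\|e\|_\infty\le1/\Lambda$,
$$\begin{gathered}\|\mathcal A_h(U_*+e)-\mathcal A_h(U_*)-\mathcal A'e\|_X\lesssim\|e\|_X,\\ \|\mathcal A'\|_{X\to X}\lesssim\Lambda,\qquad\|\mathcal A'R-RK\|_{H\to X}\lesssim1.\end{gathered} \tag{4.7}$$

To see this, note that for a multiplier $b(x)$,
$$(D_jb-bD_j)z(x)=\sum_ld_l\,\frac{b(x+lh\mathbf e_j)-b(x)}h\,z(x+lh\mathbf e_j).$$
This commutator is bounded by a constant times the Lipschitz constant of $b$. The same holds for $S_j$.

For BGK, take $\mathcal A'=K=\mathcal A_h$ and use (4.6). For systems, $\hat A_j=R^{-1}A_j(U_*)R$ is symmetric by (S2). Take
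$$\mathcal A'=\sum_j\big(A_j(U_*)D_j+S_j\big),\qquad K=\sum_j\Big(\tfrac12(\hat A_jD_j+D_j\hat A_j)+S_j\Big).$$
For either form of $\mathcal A_h$, the linearization error is $O\big((1+h^{-1}\|e\|_\infty)\|e\|\big)$. This proves (4.7).

### 4.4 The source

For $e$ small in $X$, put
$$\xi=\mathcal Ce,\qquad\omega=e-\big(\mathcal M(u_*+\xi)-\mathcal M(u_*)\big)\in\ker\mathcal C .$$
We write
$$Q(U_*+e)-Q(U_*)=-B\omega+\mathcal N,\qquad\mathcal N\in\ker\mathcal C. \tag{4.8}$$
The operator $B$ is chosen as follows, with $\varepsilon_0$ a small constant.

- **BGK.** Take $B=I$. Then $\mathcal N=0$.
- **Systems with $\varepsilon>\varepsilon_0$.** Take $B=I$. Then $|\mathcal N|\lesssim|e|\lesssim\varepsilon|e|$.
- **Systems with $\varepsilon\le\varepsilon_0$.** Take $B=B(u_*)$.

In the last case, put $\Phi(u,W)=Q(\mathcal M(u)+W)$ and $W_*=U_*-\mathcal M(u_*)=O(\varepsilon)$. Then
$$\mathcal N(\xi,\omega)=\Phi(u_*+\xi,W_*+\omega)-\Phi(u_*,W_*)-\partial_W\Phi(u_*,0)\,\omega.$$
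Since $\Phi(u,0)=0$ for all $u$,
$$|\mathcal N(\xi,0)|\lesssim\varepsilon|\xi|,\qquad|\partial_\omega\mathcal N|\lesssim\varepsilon+|\xi|+|\omega|. \tag{4.9}$$
Thus for all systems
$$|\mathcal N|\lesssim\varepsilon|e|+|e||\omega|. \tag{4.10}$$

The operator $L=R^{-1}BRP^\perp$ satisfies (H3). Indeed, if $B=I$ then $L=P^\perp$ is coercive on $\operatorname{ran}P^\perp$. Otherwise, with $W=RP^\perp z$, we have $(Lz,z)=(A_0(U_*)BW,W)$. This is coercive for small $\varepsilon_0$ by (S3) and (Reg).

For the resolvent bound, consider the compact set of pairs $(s,\nu)\in\mathbb C\times[0,1]$ with $|s|+\nu=1$ and either $s=0$ or $|\arg(-s)|\ge\theta_q$. On this set $s+\nu B$ is invertible, trivially if $B=I$ and by (S4) otherwise. Compactness and homogeneity give the bound in (H3).

**Lemma 4.1 (one implicit step).** *Let $\delta_0=\delta(0)>0$. For $|\beta|_X$ sufficiently small, the pointwise equation*
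$$\delta_0e-\mu\big(Q(U_*+e)-Q(U_*)\big)=\beta$$
*has a unique solution in a fixed neighbourhood of zero, and $|e|_X\lesssim|\beta|_X$.*

*Proof.* For systems with $\varepsilon>\varepsilon_0$, the number $\mu\le\tau/\varepsilon_0$ is small and the contraction principle applies directly.

In the other cases, applying $\mathcal C$ gives $\xi=\mathcal C\beta/\delta_0$. The remaining equation is
$$\omega=(\delta_0+\mu B)^{-1}\Big(\beta-\delta_0\big(\mathcal M(u_*+\xi)-\mathcal M(u_*)\big)+\mu\mathcal N(\xi,\omega)\Big).$$
The inverse is $O(1/(1+\mu))$. By (4.9), the right-hand side is a contraction in $\omega$ on a small fixed ball, provided $\varepsilon_0$ is small. Its value at $\omega=0$ is $O(|\beta|_X)$. ∎

## 5. Proof of Theorems A and B

Let $e^n=U^n-U_*(t_n)$, where $U^n=f^n$ for BGK. The hypotheses of both theorems say that $1/\Lambda$, $\tau\Lambda^{\kappa_q}$ and $\Lambda h^{-d/2}E$ are small.

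We first assume that the numerical solution exists up to step $N$ and satisfies
$$\|e^n\|_\infty\le1/\Lambda\qquad(n\le N). \tag{5.1}$$
Under this assumption we prove
$$\max_{n\le N}\|R_n^{-1}e^n\|\le C_1E, \tag{5.2}$$
with $C_1$ independent of $N$.

**Step 1: the corrected error.** Put
$$b=\mathcal M(u_*+\xi)-\mathcal M(u_*)-\mathcal M'(u_*)\xi,\qquad z=R^{-1}(e-b),\qquad Z_n=\max_{i\le n}\|z^i\|.$$
Since $\mathcal Cb=0$, we have $\xi=\mathcal CRz$ and so $\|\xi\|\lesssim\|z\|$. By (4.1) and (5.1),
$$\|R^{-1}b\|\lesssim\Lambda^{-1}\|z\|. \tag{5.3}$$
Hence $\|z\|$ and $\|R^{-1}e\|$ are comparable, $\|e\|_X\lesssim\|z\|$, and $Z_{q-1}\lesssim E$.

The purpose of the correction is that $\omega$ is linear in $z$. By (4.4),
$$\omega=(I-\Pi)Rz=RP^\perp z+O(\varepsilon|z|_H)\quad\text{in }X. \tag{5.4}$$

**Step 2: the equation for $z$.** Subtracting (4.2) from (2.1) gives
$$\delta e^n+\tau\Gamma\big(\mathcal A_h(U_*+e)-\mathcal A_h(U_*)\big)^n+\mu B_n\omega^n=\mu\mathcal N^n-\tau r^n. \tag{5.5}$$
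We rewrite the three terms on the left, measuring errors in $\|\cdot\|_X$.

- By (4.5), the first is $R_n\delta z^n+\delta b^n+O(\tau Z_n)$.
- By (4.7) and (5.3), $\mathcal A_h(U_*+e)-\mathcal A_h(U_*)=RKz+O(\|z\|)$ at each time level. Also $R_nK_n-R_{n-i}K_{n-i}=O(\tau\Lambda)$ as a map $H\to X$. So the second is $\tau R_nK_n\Gamma z^n+O(\tau Z_n)$.
- By (5.4), the third is $\mu R_nL_nz^n+O(\tau Z_n)$.

Therefore $z$ solves (3.1) with
$$a^n=R_n^{-1}a_0^n+\varepsilon^{-1}R_n^{-1}\mathcal N^n,\qquad G^n=-R_n^{-1}\delta b^n,\qquad\|a_0^n\|_X\lesssim Z_n+E.$$

The term $\mathcal N$ occurs only for systems, where $R^{-1}$ is bounded. It satisfies $PR^{-1}\mathcal N=0$ because $\mathcal N\in\ker\mathcal C$. Thus (4.5), (4.10), (5.1) and (5.4) give
$$\|a^n\|_*\lesssim Z_n+E+\Lambda^{-1}\varepsilon^{-1/2}\|P_n^\perp z^n\|. \tag{5.6}$$

**Step 3: the term $G$.** The correction $b$ depends on the error only through $\xi$, which satisfies a non-stiff equation. Indeed, applying $\mathcal C$ to (5.5) removes both terms containing $\mu$, so
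$$\|\psi\nabla\xi^n\|=\|\delta\xi^n\|\lesssim\tau(\Lambda Z_n+E)\qquad(n\ge q).$$
The Taylor coefficients of $1/\psi$ are summable, and $\|\nabla\xi^n\|\lesssim E$ for $1\le n<q$. Hence
$$\sum_{n=1}^N\|\nabla\xi^n\|\lesssim E+\tau\Lambda\sum_{n\le N}Z_n .$$

Regard $b$ as a function of $(u_*,\xi)$. By (4.1),
$$|R_n^{-1}\partial_\xi b|_H\lesssim|\xi|,\qquad|R_n^{-1}\partial_{u_*}b|_H\lesssim|\xi|^2$$
whenever the first argument is within $O(\tau)$ of $u_*(t_n,x)$. Using (5.1), we obtain
$$\|R_n^{-1}\nabla b^i\|\lesssim\Lambda^{-1}\big(\|\nabla\xi^i\|+\tau Z_n\big)\qquad(n-q<i\le n).$$
Since $\delta b=\psi\nabla b$, it follows that
$$\sum_{n=q}^N\|G^n\|\lesssim E+\tau\sum_{n\le N}Z_n. \tag{5.7}$$

**Step 4: the error bound.** Theorem 3.1, (5.6) and (5.7) give
$$Z_N^2+\mu\sum_{n=q}^N\|P_n^\perp z^n\|^2\lesssim E^2+\tau\sum_{n\le N}Z_n^2+\Lambda^{-2}\mu\sum_{n=q}^N\|P_n^\perp z^n\|^2 .$$
The last term is absorbed because $\Lambda$ is large. The same inequality holds at every earlier final index, so the discrete Gronwall lemma gives $Z_N\lesssim E$. This proves (5.2).

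**Step 5: removing the assumption.** For $N=q-1$, both (5.1) and (5.2) follow from the hypotheses. Suppose they hold up to step $N-1$.

Step $N$ has the form of Lemma 4.1. By (4.2), (4.7) and $\tau\Lambda\le1$, its right-hand side satisfies $\|\beta\|_X\lesssim(C_1+1)E$. Thus $\|\beta\|_\infty\lesssim(C_1+1)h^{-d/2}E$ is small. Lemma 4.1 gives $e^N$, with
$$\|e^N\|_\infty\le C(C_1+1)h^{-d/2}E\le1/\Lambda$$
if the constant $c$ in the theorem is small enough. So (5.1) holds up to step $N$, and then so does (5.2). Induction proves Theorems A and B. ∎

## 6. Proof of Proposition C

In this section nothing is discretized. For BGK, velocity sums are replaced by integrals, $A_j=v_j$, and smoothness means smoothness with values in $\mathcal S(\mathbb R^d)$. The limit system is
$$\partial_tu+\mathcal C\mathcal A(\mathcal M(u))=0.$$
Put $U_0=\mathcal M(u_0)$ and $\Pi=\mathcal M'(u_0)\mathcal C$.

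**Step 1: an approximate solution.** We use the classical expansion with initial layer (see [3]),
$$U_a=\sum_{i=0}^J\varepsilon^i\big(U_i(t,x)+I_i(t/\varepsilon,x)\big),$$
and recall its construction.

For $i\ge1$, the outer equation of order $\varepsilon^{i-1}$ determines $(I-\Pi)U_i$ from earlier terms. Solvability of the next equation is the linearized limit system for $\mathcal CU_i$, with a known source. By (4.3), that system is symmetrized by $(\mathcal M')^*G_0^{-1}\mathcal M'$. It therefore has a smooth solution on $[0,T]$ for any smooth initial value.

The leading layer solves
$$I_0'=Q(U_0(0)+I_0),\qquad I_0(0)=U_{\rm in}-U_0(0).$$
It satisfies $\mathcal CI_0=0$. It decays exponentially by the attraction hypothesis and the coercivity of $B$. For BGK it is simply $I_0(\sigma)=e^{-\sigma}I_0(0)$.

For $i\ge1$, the layer equation has the form
$$I_i'=Q'(U_0(0)+I_0)I_i+b_i,$$
where $b_i$ decays exponentially and $\mathcal Cb_i$ depends only on terms of index less than $i$. Choose
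$$\mathcal CU_i(0)=\int_0^\infty\mathcal Cb_i\,d\sigma,\qquad I_i(0)=-U_i(0).$$
Then $\mathcal CI_i$ decays exponentially. By coercivity of $B$, so does $(I-\Pi)I_i$. The same holds for all derivatives.

We obtain $U_a(0)=U_{\rm in}$ and a residual $r_a$ that is $O(\varepsilon^J)$ together with its $x$-derivatives. For well-prepared data, omit the $I_i$ and take $U(0)=U_a(0)$.

**Step 2: the remainder.** Put $e=U-U_a$, so that $e(0)=0$. Define $R$ and $\gamma$ as follows.

- For systems, $R=A_0(U)^{-1/2}$ and $\gamma(t)=1+\varepsilon^{-1}e^{-ct/\varepsilon}$.
- For BGK, $R=(U_0+\varepsilon\chi)^{1/2}$ and $\gamma=1$.

For an integer $s>d/2+1$, let
$$\mathcal E^2=\varepsilon^{-d}\sum_{|\beta|\le s}\|R^{-1}(\varepsilon\partial_x)^\beta e\|_{L^2(H)}^2 .$$
Then $\mathcal E$ dominates the $X$-valued $H^s$ norm of $e$ in the variable $x/\varepsilon$. The Sobolev and Moser inequalities on the enlarged torus have uniform constants. We work on the maximal interval on which $\mathcal E\le\varepsilon$.

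The remainder satisfies
$$\begin{aligned}\partial_te+\sum_jA_j(U)\partial_je-\varepsilon^{-1}Q'(U_0)e={}&-r_a-\sum_j\big(A_j(U)-A_j(U_a)\big)\partial_jU_a\\&+\varepsilon^{-1}\big(Q(U_a+e)-Q(U_a)-Q'(U_0)e\big).\end{aligned}$$
For systems, $U_a-U_0=O(\varepsilon\gamma)$. For BGK, the last bracket depends only on moments, and $\mathcal CU_a-u_0=O(\varepsilon)$. In either case the right-hand side is $O(\gamma\mathcal E+\varepsilon^{J-d/2})$ in the scaled $H^s$ norm.

Apply $(\varepsilon\partial_x)^\beta$. Every scaled derivative of $U_0$ or $U_a$ contributes a factor $\varepsilon$, and $\mathcal E\le\varepsilon$. So the commutators on the left are $O(\mathcal E)$. Thus $y=(\varepsilon\partial_x)^\beta e$ solves the same linear equation with a right-hand side $F$ satisfying
$$\varepsilon^{-d/2}\|F\|_{L^2(X)}\lesssim\gamma\mathcal E+\varepsilon^{J-d/2}.$$

We claim that $z=R^{-1}y$ satisfies
$$\frac d{dt}\|z\|^2\lesssim\gamma\|z\|^2+\gamma^{-1}\|F\|_{L^2(X)}^2. \tag{6.1}$$
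For systems this is the usual energy estimate. It uses $|\partial_{t,x}U|\lesssim\gamma$, $|A_0(U)-A_0(U_0)|\lesssim\varepsilon\gamma$ and (S3). For BGK, the continuous versions of (4.4) and (4.6) give
$$(\partial_t+v\cdot\partial_x)z+\varepsilon^{-1}P^\perp z=R^{-1}\tilde F,\qquad|\tilde F|_X\lesssim|F|_X+|z|_H .$$
By (4.5),
$$|(R^{-1}\tilde F,z)|\lesssim\|\tilde F\|_{L^2(X)}\big(\|z\|+\varepsilon^{-1/2}\|P^\perp z\|\big),$$
and (6.1) follows.

Since $\int_0^T\gamma\,dt\lesssim1$, Gronwall's lemma gives $\mathcal E\lesssim\varepsilon^{J-d/2}$. For large $J$ and small $\varepsilon$ this improves the assumed bound $\mathcal E\le\varepsilon$. The standard local theory then continues the solution to time $T$. For BGK that theory applies because the equation is semilinear and locally Lipschitz in $H^s(\mathbb T^d;X)$.

**Step 3: derivatives.** Sobolev embedding bounds the $x$-derivatives of $e$, and the equation then bounds its time derivatives. Each derivative costs at most a factor $\varepsilon^{-1}$.

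For BGK, velocity weights and velocity derivatives are recovered from the bounds on $\mathcal Ce$ through Duhamel's formula:
$$e(t,x,v)=\int_0^te^{-(t-t')/\varepsilon}\Big(\frac{\mathcal M(\mathcal CU)-\mathcal M(\mathcal CU_a)}\varepsilon-r_a\Big)\big(t',x-(t-t')v,v\big)\,dt'.$$

Choose $s$ and then $J$ large. Then $e=O(\varepsilon)$ with any prescribed finite number of derivatives and polynomial velocity weights. For $t\ge C\varepsilon|\log\varepsilon|$, the layer terms satisfy the same bound. Hence $U-U_0$, and therefore $U-\mathcal M(\mathcal CU)$, is $O(\varepsilon)$ in these norms. This gives (Reg).

Finally, $\int\varphi\,\partial_{t,x}^\beta g\,dv=0$. Poisson summation and the decay of $g$ give the stated bound on $\eta$. ∎

## 7. Proof of Proposition D

**Part 1.** The set $\{|\arg(-\delta(\zeta))|:|\zeta|<1\}$ is an interval. It contains $\pi$ and has infimum $\theta_q$. Since $\delta$ has real coefficients, there are $|\zeta|<1$ and $\mu>0$ with $\delta(\zeta)+\mu b=0$. Here $\zeta\ne0$, because $\operatorname{Re}b>0$ by (S3).

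If $W$ is a corresponding eigenvector, then $\zeta^{-n}W$ is a spatially constant solution of the linearized scheme with $\varepsilon=\tau/\mu$. It grows exponentially in $n$.

For an example, take any constant symmetric $A_j$ and
$$Q(u,w_1,w_2)=-(0,\ w_1-\nu w_2,\ w_2+\nu w_1).$$
Then (S1)–(S3) hold with $A_0=I$. The eigenvalues $1\pm i\nu$ of $B$ leave the sector for large $\nu$ when $q\ge3$.

**Part 2.** This is a von Neumann argument. Exponents of the form $2p/(2p-1)$ are known for non-stiff explicit schemes; see Deriaz [14].

On a Fourier mode, $\tau D_1$ acts as multiplication by $iy$ with $y$ real. The scheme has the solution $\zeta^{-n}$ whenever $\delta(\zeta)+iy\Gamma(\zeta)=0$.

For $q=3,4$ we have $\tau/h\to\infty$, so there are modes with $|y|\to\infty$. Since $\Gamma(0)=0\ne\delta(0)$, a nonzero root $\zeta$ tends to $0$. This gives instability.

For the other values of $q$, put $\Psi(s)=(\delta/\Gamma)(e^{-s})=s+O(s^2)$. The computation in Lemma 3.2 gives
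$$\operatorname{Re}\Psi(i\theta)=c_q\theta^{2p}(1+o(1)).$$
So the small root of $\Psi(s)=-iy$ satisfies $\operatorname{Re}s=|c_q|y^{2p}(1+o(1))$. Choose a mode with $y$ comparable to a small fixed multiple of $\min(\tau/h,1)$. By time $T$ it is amplified by at least
$$\exp\big(c\,\tau^{-1}\min(\tau/h,1)^{2p}\big).$$
This tends to infinity because $\tau\to0$ and $\tau^{2p-1}h^{-2p}\to\infty$. ∎
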